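\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Projectively flat families of quantizations}
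\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Hilbert spaces of a compact symplectic manifold $M^{2n}$ form a
bundle, with a natural $L^2$ connection, over the space of compatible almost
complex structures. Foth and Uribe showed that this connection is not
projectively flat, and raised the problem of finding submanifolds along which
it is. We prove that the invariant structures on any compact quotient of a
symplectic Lie group form such a submanifold, at all large levels. Conversely,
a projectively flat complex family has dimension at most $n(n+1)/2$, and it is
of this kind whenever it has that dimension or satisfies a genericity
condition. Among such families, the K\"ahler ones are the linear families on
tori. At a single level, by contrast, every compact family of K\"ahler
structures can be approximated by projectively flat real families.
\end{abstract}

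\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $2n$ with a symplectic
form $\omega$, and let $L\to M$ be a Hermitian line bundle with a unitary
connection $\nabla$ of curvature $-i\omega$. To quantize $M$ one must also pick
a point $J$ in the space $\calJ$ of $\omega$-compatible almost complex
structures. This paper is about the subsets of $\calJ$ along which the result is
canonically independent of $J$.

We use the scheme of Guillemin and Uribe. Let
\[
H_{J,N}=\tfrac1{2N}\nabla^*\nabla\qquad\text{on }L^2(M,L^{\otimes N}),
\]
formed with the metric $g_J=\omega(\cdot,J\cdot)$. By \cite{GU} and \cite{MM1}
there is a constant $C$, uniform over compact families of structures $J$, such
that
\begin{equation}\label{gap}
\operatorname{spec}H_{J,N}\subset
\Bigl[\frac n2-\frac CN,\frac n2+\frac CN\Bigr]\cup
\Bigl[\frac n2+1-\frac CN,\infty\Bigr).
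\end{equation}
For large $N$, the quantum space $\calE_{J,N}$ is the spectral subspace of the
first interval. Its dimension is the Riemann--Roch number of $L^{\otimes N}$,
and for integrable $J$ it is the space of holomorphic sections. Write
$\Pi=\Pi_{J,N}$ for the orthogonal projector onto it. The ambient $L^2$ space
does not depend on $J$, so $D^N=\Pi\circ d$ is a unitary connection on the
bundle $\calE_N$ with fibers $\calE_{J,N}$. Its curvature is
\begin{equation}\label{curv}
\Upsilon^{(N)}_J(A,B)=\Pi\,[\del_A\Pi,\del_B\Pi]\,\Pi,\qquad A,B\in T_J\calJ.
\end{equation}
Along a simply connected family on which this operator is scalar, parallel
transport identifies the projective spaces of quantum states.

Ginzburg and Montgomery \cite{GM} asked whether $D^N$ is projectively flat, at
least as $N\to\infty$; see also Vi\~na \cite{Vi}. Foth and Uribe \cite{FU}
showed that it is not, by identifying the leading term of (\ref{curv}) with a
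Toeplitz operator of symbol $\tr(A_xJ_xB_x)$. They recalled two special
families $\calY\subset\calJ$ over which quantization is projectively flat, and
posed the problem of finding other pairs $(M,\calY)$. Their first family
consists of the linear complex structures on a vector space, or equally on a
torus. The second comes from moduli spaces of flat connections; the flat
connection known there is Hitchin's \cite{Hi}, \cite{ADW}, which is defined by
a heat operator and not by orthogonal projection. Both families are complex
submanifolds of $\calJ$.

Much of the later work changes the connection. Andersen \cite{An} extended
Hitchin's construction to rigid families. Charles \cite{Ch} proved that
half-forms reduce the curvature to $O(1/N)$, and Lempert and Sz\H oke
\cite{LS} studied flatness on non-compact phase spaces such as $T^*K$. For
holomorphic fibrations, the curvature of the $L^2$ connection was computed by
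Berndtsson \cite{Be} and expanded to all orders by Ma and Zhang \cite{MZ}. For
$D^N$ itself on compact $M$, we know of no earlier complex examples except
those built from linear structures, and of no classification result.

\bigskip\noindent
{\bf New examples.}
\medskip

The compatible complex structures on a symplectic vector space $V$ form the
Siegel space $\calS(V)$, a complex manifold of dimension $n(n+1)/2$. By a
\emph{complex family} we mean a smooth immersion $y\mapsto J(y)$ into $\calJ$
of a connected complex manifold $\calY$ of positive dimension, such that all
the evaluation maps $\ev_x:\calY\to\calS(T_xM)$ are holomorphic. We call it
\emph{projectively flat at large levels} if, over each compact subset of
$\calY$, the curvature (\ref{curv}) is exactly scalar for all large $N$.

Let $G$ be a simply connected Lie group with a left-invariant symplectic form,
and let $\Gamma\subset G$ be a cocompact lattice. The compatible left-invariant
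almost complex structures descend to $\Gamma\backslash G$. They form a complex
family $\calY_G\cong\calS(\frakg)$.

\begin{theorem}\label{Ex}
For $M=\Gamma\backslash G$, and for any prequantum bundle $L$ on $M$, the
family $\calY_G$ is projectively flat at large levels.
\end{theorem}

This covers all prequantizable symplectic nilmanifolds with invariant $\omega$,
such as the Kodaira--Thurston manifold. Apart from tori, nilmanifolds carry no
K\"ahler structure \cite{BG}.

\bigskip\noindent
{\bf The classification.}
\medskip

After choosing a symplectic basis of $T_xM$, we may regard $\ev_x$ as a
holomorphic function $Z(y)$ with values in symmetric $n\times n$ matrices. Call
$\calY$ \emph{nondegenerate} if, for at least one $x$, no nonzero polynomial
vanishes on all the pairs
\[
(Z(y),\,dZ_y(\eta)),\qquad y\in\calY,\quad\eta\in T_y\calY.
\]
Our main result is the following converse to Theorem \ref{Ex}.

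\begin{theorem}\label{Main}
For a complex family $\calY$, consider the following conditions.
\begin{enumerate}
\item[(a)] $\calY$ is projectively flat at large levels.
\item[(b)] For every point of $\calY$ and all tangent vectors $A,B$ to $\calY$
there,
\[
\liminf_{N\to\infty}\ N\,\min_{\lambda\in\bbC}
\bigl\|\Upsilon^{(N)}(A,B)-\lambda\bigr\|=0,
\]
the norm being the operator norm on $\calE_{J,N}$.
\item[(c)] There is a symplectomorphism of $M$ with some $\Gamma\backslash G$
that carries $\calY$ into $\calY_G$.
\end{enumerate}
Then {\rm(c)$\Rightarrow$(a)$\Rightarrow$(b)}, and {\rm(b)} implies
$\dim_\bbC\calY\le n(n+1)/2$. If $\calY$ is nondegenerate, or if
$\dim_\bbC\calY=n(n+1)/2$, the three conditions are equivalent.
\end{theorem}

\medskip\noindent{\bf Remarks:}
\begin{enumerate}
\item Nondegeneracy does not require $\calY$ to be large. A generic holomorphic
curve in Siegel space has this property.
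\item The theorem exhibits a gap. Along a nondegenerate family, either the
curvature is exactly central for all large $N$, or its non-central part is at
least of size $1/N$ somewhere.
\item Some hypothesis like nondegeneracy is needed. Multiplying
$\Gamma\backslash G$ by any manifold with a fixed $J$ gives a degenerate
projectively flat family. We do not classify degenerate families of dimension
less than $n(n+1)/2$.
\item Real families behave differently. On a toric manifold, the structures
given by symplectic potentials form an infinite-dimensional family along which
the normalized monomials are parallel.
\end{enumerate}

\begin{corollary}\label{Kah}
Let $\calY$ be a complex family of integrable structures which satisfies
{\rm(b)}, and which is nondegenerate or has dimension $n(n+1)/2$. Then $M$ is a
torus on which $\omega$ and all members of $\calY$ are translation invariant.
In particular, on closed surfaces there are no other complex families that are
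projectively flat at large levels.
\end{corollary}

\bigskip\noindent
{\bf A single level.}
\medskip

If only one value of $N$ is considered and real families are allowed, no
rigidity remains. Let $Y$ be a compact manifold, possibly with boundary, and
let $J(y)$, $y\in Y$, be a smooth family of integrable structures in $\calJ$.
Fix $N\ge1$ such that the spaces $E_y$ of holomorphic sections of
$L^{\otimes N}$ form a smooth vector bundle $E\to Y$.

\begin{theorem}\label{Flex}
Let $D'$ be any unitary connection on $E$. There is a smooth family of
automorphisms $U_y$ of $(L,\nabla)$, as $C^\infty$-close to the identity as we
wish uniformly in $y$, with the following property. The transform of $J(y)$ by
$U_y$ is an immersed family in $\calJ$, and its $L^2$ connection, pulled back
to $E$ by $U_y$, differs from $D'$ by a scalar one-form.
\end{theorem}

Since $\calJ$ is contractible, $E$ is trivial when $N$ is large, and we may
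then take $D'$ flat. So at each large level, every prequantizable compact
K\"ahler manifold has projectively flat real families of all dimensions, and
these approximate any given family. The theorem says that $D^N$ is universal,
in the spirit of Narasimhan and Ramanan \cite{NR}.

\section{Proof of Theorem \ref{Main} and Corollary \ref{Kah}}

The implication (c)$\Rightarrow$(a) is Theorem \ref{Ex}, proved in \S\ref{SecEx},
and (a)$\Rightarrow$(b) is clear. For the converse we use two terms of the
curvature. The leading term produces a moving frame on $M$. The term of order
$1/N$ forces the structure functions of this frame to be constant.

Throughout, $\eps=N^{-1/2}$ and repeated indices are summed.

\subsection{Preliminaries on localization}

The rescaling used here is of the kind developed in \cite{MM2}. We include the
short argument that we need.

Fix $x\in M$, a basis $e_a$ of $V=T_xM$, and Darboux coordinates $z\in V$
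centered at $x$ with $\del_a=e_a$ at $x$. Trivialize $L$ so that
$\nabla=d-\frac i2\omega(z,dz)$. For $\phi$ in the Schwartz space $\Sch(V)$,
let $\iota\phi$ be the section $\eps^{-n}\phi(z/\eps)$ of $L^{\otimes N}$,
multiplied by a fixed cutoff equal to $1$ near $x$. In the variable $w=z/\eps$
the operators $-i\eps\nabla_{\del_a}$ become
\[
p_a=-i\,\del/\del w^a-\tfrac12\omega(w,e_a),\qquad [p_a,p_b]=i\omega_{ab}.
\]
Let $\xi^a$ be the linear combinations of the $p_b$ with
$[p_a,\xi^b]=-i\delta_a^b$, and put $X^a=w^a-\xi^a$. The $X^a$ commute with the
$p_b$. The algebra of polynomial differential operators on $V$ is
$\calW\otimes\calW'$, where $\calW$ and $\calW'$ are the Weyl algebras
generated by the $p_a$ and the $X^a$. After a metaplectic transformation they
act on the two factors of $\Sch(\bbR^n)\hat\otimes\Sch(\bbR^n)$.

Taylor expansion of $H=H_{J,N}$ gives a formal series
\[
\hat H=\tfrac12\,p_a\,g_J^{ab}(\eps w)\,p_b=\sum_k\eps^kH_k .
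\]
Here $H_0$ is a harmonic oscillator in the first factor, with spectrum
$\frac n2+\{0,1,\dots\}$ and a simple ground state in that factor. For $\zeta$
on the circle $|\zeta-\frac n2|=\frac12$, the Neumann series defines
$\hat R=(\zeta-\hat H)^{-1}$ as a formal series of continuous operators on
$\Sch(V)$. Put $\hat\Pi=\frac1{2\pi i}\oint\hat R\,d\zeta$, and define
$\hat\Upsilon$ from $\hat\Pi$ by formula (\ref{curv}).

\begin{lemma}\label{Loc}
Suppose that $\hat\Upsilon(A,B)\equiv\upsilon(\eps)\hat\Pi$ modulo $\eps^k$,
where $\upsilon$ is a scalar polynomial. Then there are unit vectors
$\psi_N\in\calE_{J,N}$ with
\[
\Upsilon^{(N)}_J(A,B)\psi_N=\upsilon(\eps)\psi_N+O(\eps^k).
\]
\end{lemma}

\begin{proof}
Say that a sequence of operators $T$ has the expansion $\sum\eps^jT_j$ if
$T\iota\phi=\iota\sum_{j<l}\eps^jT_j\phi+O(\eps^l)$ in $L^2$ for all $l$, with
an error controlled by finitely many seminorms of $\phi$. By Taylor's formula,
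$H$ and $\del_AH$ have the expansions $\hat H$ and $\del_A\hat H$.

By (\ref{gap}), $R=(\zeta-H)^{-1}$ is bounded on the circle, uniformly for
large $N$. Since $\|\eps\nabla u\|^2=2\langle Hu,u\rangle$, so are
$\eps\nabla R$ and $\eps\nabla R^*$. As
$\del_AH=\frac12\eps^2\nabla^*(\del_Ag^{-1})\nabla$, the operator
$\del_AR=R(\del_AH)R$ is uniformly bounded too.

Let $\phi'$ be $\hat R\phi$ truncated at order $l$. Then
$(\zeta-H)\iota\phi'=\iota\phi+O(\eps^l)$, that is,
$R\iota\phi=\iota\phi'+Rr$ with $r=O(\eps^l)$. So $R$ has the expansion
$\hat R$. Applying $R(\del_AH)$ to the same identity shows that $\del_AR$ has
the expansion $\del_A\hat R$. Integrating in $\zeta$, we find that $\Pi$ and
$\del_A\Pi$ are uniformly bounded and have the expansions $\hat\Pi$ and
$\del_A\hat\Pi$. Expansions of uniformly bounded sequences can be multiplied,
so $\Upsilon^{(N)}$ has the expansion $\hat\Upsilon$. Now take a nonzero
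$\phi\in\Sch(V)$ with $H_0\phi=\frac n2\phi$, and normalize $\Pi\iota\phi$.
\end{proof}

We will use the lemma in the following way. Suppose that (b) holds and that the
hypothesis of the lemma is satisfied at two points of $M$, with the same
$k\le3$. Then the two polynomials $\upsilon$ agree modulo $\eps^k$.

\subsection{The leading term and the frame}

From now on $\calY$ satisfies (b). Modulo $\eps$ we have
$\hat\Upsilon(A,B)\equiv i\sigma(A_x,B_x)\hat\Pi$, where $i\sigma$ is the
curvature of the line bundle of oscillator ground states over $\calS(V)$. This
is the symbol found in \cite{FU}. The form $\sigma$ is $\Sp(V)$-invariant, and
it is nonzero by (\ref{KT}) below. It is therefore a nonzero multiple of the
K\"ahler form of $\calS(V)$. By Lemma \ref{Loc},
\begin{equation}\label{lead}
\ev_x^*\sigma\ \text{ is independent of }x.
\end{equation}
A nonzero tangent vector $A$ to $\calY$ has $A_x\ne0$ for some $x$. Applying
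(\ref{lead}) to the pair $(A,JA)$ shows that $A_x\neq0$ for every $x$. Thus
$\ev_x$ is an immersion, and $\dim_\bbC\calY\le n(n+1)/2$. If equality holds,
$\ev_x$ is a local biholomorphism, and $\calY$ is nondegenerate.

So it remains to prove (c), assuming that $\calY$ is nondegenerate at some
point $x_0$. Put $V=T_{x_0}M$. The next proof uses Calabi's diastasis \cite{Ca}.

\begin{lemma}\label{Frame}
For each $x$ there is a symplectic isomorphism $V\to T_xM$, unique up to sign,
that carries $J(y)_{x_0}$ to $J(y)_x$ for all $y$. Locally it can be chosen to
depend smoothly on $x$.
\end{lemma}

\begin{proof}
View $\calS(T_xM)$ as the set of positive subspaces in the complex Lagrangian
Grassmannian $LG_x$. The Pl\"ucker vectors of $LG_x$ span an irreducible module
$P_x\subset\bigwedge^nT_xM\otimes\bbC$. A suitable constant multiple of the
pairing $\mu\wedge\bar\nu$ is a nondegenerate Hermitian form $h$ on $P_x$,
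positive on $\calS(T_xM)$. The Siegel space is a connected component of the
subset of $LG_x$ where $h\ne0$, and $\log h$ is a potential for its K\"ahler
form. Two positive subspaces are never $h$-orthogonal.

Fix $y_0$. Choose Pl\"ucker vectors $\Lambda_x(y)$ for $\ev_x(y)$ such that
$h(\Lambda_x(y),\Lambda_x(y_0))=1$ for all $y$. They are holomorphic in $y$,
and can be taken locally smooth in $x$. The Taylor series at $y_0$ of the
potential $\log h(\Lambda_x(y),\Lambda_x(y))$ has no purely holomorphic or
antiholomorphic terms. It is therefore determined by $\ev_x^*\sigma$. By
(\ref{lead}) and analytic continuation, $h(\Lambda_x(y),\Lambda_x(y'))$ is
independent of $x$ for all $y,y'$.

By nondegeneracy, $\ev_{x_0}(\calY)$ is Zariski dense in $LG_{x_0}$. Choose
points $y_i$ such that the $\Lambda_{x_0}(y_i)$ form a basis of $P_{x_0}$. The
$\Lambda_x(y_i)$ have the same Gram matrix, so there is an isometry
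$u_x:P_{x_0}\to P_x$ taking one basis to the other. Pairing with the basis
gives $u_x\Lambda_{x_0}(y)=\Lambda_x(y)$ for all $y$. By density, $u_x$ maps
$LG_{x_0}$ into $LG_x$, hence onto it, and it is the only projective map with
these values. Since it preserves $h$, it restricts to a biholomorphism of the
Siegel spaces. By Siegel's theorem \cite{Si}, such a map is induced by a real
symplectic isomorphism, unique up to sign. Smoothness follows from that of
$u_x$.
\end{proof}

Thus $M$ has local frames $e_a$, well defined up to a common sign, in which
$\omega$ and all the $J(y)$ have constant matrices. We use them to identify
every tangent space with $V$, and $\calY$ with an immersed submanifold of
$\calS(V)$. Write
\[
[e_a,e_b]=c_{ab}^ke_k,\qquad c'^{\,k}_{d,ab}=e_d(c^k_{ab}).
\]
Since $d\omega=0$, the tensor $c_{abk}=\omega([e_a,e_b],e_k)$ lies in the space
\[
\calC=\{\,c\in\textstyle\bigwedge^2V^*\otimes V^*\;;\;
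c_{abk}+c_{bka}+c_{kab}=0\,\},
\]
and $c'\in V^*\otimes\calC$.

\subsection{The term of order $1/N$}

A \emph{realization} of $(c,c')$ is a collection of symmetric elements
$\pi_a=p_a+\eps Q_a+\eps^2R_a$ of $\calW[\eps]$ such that, modulo $\eps^3$,
\begin{equation}\label{rel}
[\pi_a,\pi_b]\equiv i\omega_{ab}-i\eps\,c^k_{ab}\pi_k
-i\eps^2c'^{\,k}_{d,ab}\;\xi^d\circ p_k .
\end{equation}
Here $\circ$ is the symmetrized product. For $J\in\calS(V)$, the operator
$\frac12g_J^{ab}\pi_a\pi_b$ is an anharmonic oscillator on $\Sch(\bbR^n)$. It
has a normalized formal ground state $\psi_J$. We call the two-form
$d\langle\psi_J,d\psi_J\rangle$ on $\calS(V)$ the \emph{curvature of the
realization}; inner products are linear in the second argument.

\begin{proposition}\label{Second}
There are $\Sp(V)$-equivariant linear maps $F_2$ and $F_1$, from $S^2\calC$ and
$V^*\otimes\calC$ to the two-forms on $\calS(V)$, with the following
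properties. Put $F(c,c')=F_2(c^2)+F_1(c')$.
\begin{enumerate}
\item Every realization of $(c,c')$ has curvature $i(\sigma+\eps^2F(c,c'))$
modulo $\eps^3$.
\item At each $x\in M$ we have
$\hat\Upsilon\equiv i\bigl(\sigma+\eps^2F(c(x),c'(x))\bigr)\hat\Pi$ modulo
$\eps^3$ along $\calY$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent elements of $\calW$ by their Weyl symbols, which are polynomials in
$\xi$. Then $[p_a,f]=-i\,\del f/\del\xi^a$. Regard $Q=Q_ad\xi^a$ and
$R=R_ad\xi^a$ as one-forms. Relation (\ref{rel}) says that
\begin{equation}\label{dQR}
(dQ)_{ab}=c^k_{ab}p_k,\qquad
(dR)_{ab}=c^k_{ab}Q_k-i[Q_a,Q_b]+c'^{\,k}_{d,ab}\,\xi^d\circ p_k .
\end{equation}
Let $K$ be the radial homotopy operator, so that $dK+Kd=1$ on polynomial forms
of positive degree. It commutes with $\Sp(V)$. For any $(c,c')$, define $Q^0$
and then $R^0$ by applying $K$ to the right-hand sides of (\ref{dQR}), and put
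$\pi^0=p+\eps Q^0+\eps^2R^0$. Then $Q^0$ is quadratic in $\xi$ and linear in
$c$. The form $R^0$ is cubic in $\xi$, and is the sum of a term quadratic in
$c$ and a term linear in $c'$.

The substitution $(\eps,\xi)\mapsto(-\eps,-\xi)$ changes the sign of $\pi^0$.
So the curvature of the ground state of $\frac12g^{ab}_J\pi^0_a\pi^0_b$ is even
in $\eps$. Its $\eps^2$ coefficient defines $iF(c,c')$, which has the stated
form. Equivariance follows from the metaplectic representation.

Now take any realization. Conjugation by $\exp(i\eps^jS)$, with $S$ symmetric
and $j\ge1$, preserves (\ref{rel}), and subtracts $dS$ from the coefficient of
$\eps^j$ in $\pi$. Conjugating with $j=1$ and $S=KQ$ replaces $Q$ by
$KdQ=Q^0$. A second conjugation, with $j=2$, replaces the new $R$ by $R^0$.
These conjugations do not depend on $J$, so they preserve the curvature. This
proves (1).

For (2), consider the symmetric operators
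$\pi_a=-i\eps(\nabla_{e_a}+\frac12\dv e_a)$ near $x$. They satisfy
\[
[\pi_a,\pi_b]=i\omega_{ab}-i\eps\,c^k_{ab}(\cdot)\circ\pi_k .
\]
Since $g_J^{ab}$ is constant in the frame, $H$ differs from
$\frac12g^{ab}_J\pi_a\pi_b$ by $\eps^2$ times a function. In $\hat H$ this
difference is a scalar modulo $\eps^3$, so it does not affect $\hat\Pi$ to this
order.

The Taylor series of the $\pi_a$ have coefficients in $\calW\otimes\calW'$.
They satisfy (\ref{rel}) with $\xi^d$ replaced by $w^d=\xi^d+X^d$. Repeat the
two conjugations, with symbols now taking values in $\calW'$. The result is
\[
\pi_a\equiv\pi^0_a+\eps^2X^dT_{da}\pmod{\eps^3},
\]
where $T_{da}\in\calW$ is quadratic in $\xi$. The last term adds to $\hat H$ a
term $\eps^2X^d\cdot(\text{an odd element of }\calW)$. Without this term, the
difference $\Theta=\hat\Upsilon-i(\sigma+\eps^2F)\hat\Pi$ would vanish modulo
$\eps^3$. With it, we get $\Theta\equiv\eps^2X^dO_d$, where each $O_d$ acts in
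the first factor and reverses parity. But $\Theta=\hat\Pi\Theta\hat\Pi$, and
the ground state of $H_0$ in the first factor is even. Hence $\Theta\equiv0$.
\end{proof}

Define a function on the tangent bundle of $\calS(V)$ by
\[
\Psi(c,c')(J,A)=F(c,c')_J(A,JA).
\]

\begin{lemma}\label{Const}
The function $\Psi(c(x),c'(x))$ does not depend on $x\in M$.
\end{lemma}

\begin{proof}
By Lemma \ref{Loc} and Proposition \ref{Second}, the difference of its values
at two points of $M$ vanishes on the tangent bundle of $\calY$. For fixed $J$,
$\Psi$ is a $U(n)$-invariant polynomial in $c$, $c'$ and $A$. By the first
fundamental theorem of invariant theory, it is a combination of contractions
formed with $\omega^{\pm1}$ and $J$. By equivariance, the same combination
works for every $J$.

In Siegel coordinates $Z$, with tangent vector $W$, the difference is therefore
a polynomial $P(Z,W,\bar Z,\bar W)$ divided by a power of $\det(Z-\bar Z)$. The
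pair $(Z,W)$ is holomorphic on $T\calY$. By polarization,
$P(Z,W,\bar Z',\bar W')=0$ whenever $(Z,W)$ and $(Z',W')$ both come from
$T\calY$. Applying nondegeneracy in each pair of variables gives $P=0$.
\end{proof}

\subsection{The end of the proof}

The functions $\Psi(c,c')$ span a finite-dimensional $\Sp(V)$-module, so each
isotypic component of $\Psi(c(x),c'(x))$ is independent of $x$. Write
$V_\lambda$ for the irreducible module of highest weight $\lambda$; see
\cite{FH} for the standard facts used below.

Suppose first that $n\ge2$. Then $\calC=V_{(2,1)}\oplus V^*$. We write
$c=c_0+c_t$ accordingly, where $c_t$, for $t\in V^*$, is the bracket
\begin{equation}\label{trace}
(u,v)\mapsto t(u)v-t(v)u-2\omega(u,v)\,t^\sharp,
\qquad\omega(t^\sharp,\cdot)=t.
\end{equation}

\medskip\noindent\emph{The component $c_0$ is locally constant.}
The module $V_{(4,2)}$ occurs exactly once in $S^2\calC$, as the Cartan square
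of $V_{(2,1)}$. It does not occur in $V^*\otimes\calC$, which consists of
tensors of order four. Lemma \ref{LemKT} gives a highest weight vector
$c\in V_{(2,1)}$ with $\Psi(c,0)\ne0$. Its square lies in $V_{(4,2)}$, so by
Schur's lemma the quadratic part of $\Psi$ is injective on $V_{(4,2)}$.

It follows that the Cartan square of $c_0(x)$ is independent of $x$. The Cartan
product has no zero divisors, since it is the product of sections of line
bundles on the flag variety. Hence $c_0(x)=\pm c_0(x')$ for all $x,x'$. In a
local frame, $c_0$ is constant by continuity.

\medskip\noindent\emph{The component $t$ is locally constant.}
Now $c'$ is determined by the tensor $e_a(t_b)$. Let $s\in S^2V^*$ be the
symmetric part of this tensor. The Jacobi identity says that the cyclic sum
over $a,b,k$ of $e_a(c^d_{bk})+c^l_{bk}c^d_{al}$ vanishes. By (\ref{trace}),
the contribution of $s$ is the cyclic sum of $-2s_a{}^d\omega_{bk}$. This
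depends injectively on $s$, because multiplication by $\omega$ is injective on
one-forms when $n\ge2$. Apply an equivariant left inverse. The irreducible
module $S^2V^*$ does not occur in $\bigwedge^2V^*$, so the skew part of
$e_a(t_b)$ drops out, and we obtain
\begin{equation}\label{jac}
s=k\,t^2+\ell(t).
\end{equation}
Here $k$ is a universal constant, and $\ell$ is an affine function which
depends only on $c_0$ and vanishes if $c_0=0$.

Substitute (\ref{jac}) in the $S^2V^*$-isotypic component of $\Psi$. That
component becomes $\Phi(t^2)+\ell'(t)$, where $\Phi$ is a universal equivariant
map on $S^2V^*$, and $\ell'$ has the same properties as $\ell$. Lemma
\ref{LemCal} gives a frame with $c_0\equiv0$, with $e_a(t_b)$ symmetric, and
with $\Psi\ne0$. For that frame $\Psi=\Phi(t^2)$. So $\Phi$ is nonzero, hence
injective.

By Lemma \ref{Const}, then, $t(x)$ satisfies a fixed system of equations which
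express every product $t_at_b$ as an affine function of $t$. The coordinate
ring of this system is spanned by $1$ and the $t_a$, so the system has finitely
many solutions. Thus $t$ is locally constant.

\medskip\noindent\emph{The case $n=1$.}
Here $c$ is determined by $\theta_a=\dv e_a$. Let $s$ be the symmetric part of
$e_a(\theta_b)$. The module $S^2V^*$ occurs once in the two-forms on the
hyperbolic plane, by Frobenius reciprocity. So the corresponding component of
$F$ is a fixed linear combination of $s$ and $\theta^2$. By Lemma \ref{LemCal},
it is a nonzero multiple of $s+\frac{13}9\theta^2$.

Pass to a double cover if necessary, so that the frame is global. Let $e$ be a
frame field and $f=\dv e$. Lemma \ref{Const} gives
\[
e(f)+\tfrac{13}9f^2=k
\]
for a constant $k$. At a maximum of $f^2$ we find $k=\frac{13}9\max f^2$.
Since $\int e(f)\,\omega=-\int f^2\omega$, integration shows that $k$ is
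$\frac49$ times the mean of $f^2$. Hence $f=0$, and $c=0$.

\medskip\noindent\emph{Conclusion.}
In all dimensions, $c$ is constant up to the sign of the frame. If $c\ne0$,
fixing its value determines the sign, and the frame is global. If $c=0$, the
frame makes $M$ a compact flat manifold with holonomy in $\{\pm1\}$. An affine
map with linear part $-1$ has a fixed point, so the holonomy is trivial, and
again the frame is global.

The frame fields are complete and span a Lie algebra $\frakg$. They integrate
to a transitive right action of the simply connected group $G$, with a discrete
stabilizer $\Gamma$. So $M=\Gamma\backslash G$, and $\omega$ and all the $J(y)$
are left-invariant. This proves Theorem \ref{Main}. \qed

\begin{proof}[Proof of Corollary \ref{Kah}]
By the theorem $M=\Gamma\backslash G$, and $G$ is unimodular because it has a
lattice. If $n=1$, this makes $G$ abelian. Let $n\ge2$. An invariant $J$ is
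integrable exactly when $c_{abk}$ vanishes on the Lagrangian subspace $T^{0,1}$.
By Zariski density, $c$ vanishes on every complex Lagrangian subspace. The
tensors with this property form a submodule of $\calC$, which contains the
$c_t$ but not the highest weight vector of Lemma \ref{LemKT}. So $c=c_t$. Then
(\ref{trace}) gives $\tr\operatorname{ad}=(2n+1)t$, and unimodularity gives
$t=0$.

The last assertion follows because on a surface every $J$ is integrable, and
every complex family satisfying (b) has dimension one.
\end{proof}

\section{Example: quotients of symplectic Lie groups}\label{SecEx}

We prove Theorem \ref{Ex}. The point is that a group acts on
$L^2(M,L^{\otimes N})$ in the way the Heisenberg group does when $M$ is a
torus. For nilpotent $G$ this action is described by the theory of Moore and
Wolf \cite{MW}, and Kirwin and Uribe \cite{KU} worked out the Kodaira--Thurston
case. The argument below is direct and applies to every $G$.

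Let $\hat\frakg=\frakg\oplus\bbR T$ be the central extension with bracket
$[X,Y]-\omega(X,Y)T$, and let $\hat G$ be its simply connected group. Since $G$
is unimodular, the elements of $\frakg$ are divergence-free vector fields on
$M$. Their horizontal lifts to the circle bundle of $L$, together with the
vertical field, integrate to an action of $\hat G$. This gives a unitary
representation $U$ on $L^2(M,L^{\otimes N})$ with
\[
dU(X)=\nabla_X,\qquad dU(T)=iN.
\]
Let $\calA$ be the von Neumann algebra that it generates. For $J\in\calY_G$,
with orthonormal basis $e_a$ of $\frakg$, we have
$\nabla^*\nabla=-\sum dU(e_a)^2$. This operator commutes with the commutant of
$U$, so $\Pi_{J,N}\in\calA$. The derivatives of $\Pi_{J,N}$ along $\calY_G$
then lie in $\calA$ as well. In view of (\ref{curv}), Theorem \ref{Ex} follows
from the next statement, which gives $\Pi\calA\Pi=\bbC\Pi$.

\begin{proposition}\label{Scalar}
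For $J$ in a compact subset of $\calY_G$ and $N$ large, $\Pi U(g)\Pi$ is a
multiple of $\Pi$ for every $g\in\hat G$.
\end{proposition}

\begin{proof}
We first recall a known property of unimodular symplectic groups, cf.\
\cite{LM}: the coadjoint action of $G$ on the hyperplane
$\{\nu\in\hat\frakg^*;\ \nu(T)=1\}$ is simply transitive. Indeed, the Pfaffian
of the form $\nu([\cdot,\cdot])$ on $\hat\frakg/\bbR T$ is an invariant
polynomial in $\nu$, by unimodularity. It is nonzero at the point $\nu_0$ with
$\nu_0|_\frakg=0$. So the orbit of $\nu_0$ is open, and the Pfaffian is a
nonzero constant on the hyperplane. All orbits are therefore open, and there is
only one. The orbit map is a covering of an affine space, hence a
diffeomorphism.

Let $v_i$ be an orthonormal basis of $\calE_{J,N}$ with
$\nabla^*\nabla v_i=\lambda_iv_i$. For $i\ne j$, let $m(g)$ be one of the
functions
\[
\langle v_j,U(g)v_i\rangle,\qquad
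\langle v_i,U(g)v_i\rangle-\langle v_j,U(g)v_j\rangle .
\]
We must show that $m=0$. Suppose not, for a sequence $N\to\infty$ and a
convergent sequence of structures $J$. The function $m$ is bounded, and we
rescale it so that $\sup|m|=1$. It satisfies $m(1)=0$ and
$m(g\exp\tau T)=e^{iN\tau}m(g)$.

Denote by $Y^l$ and $Y^r$ the left- and right-invariant fields on $\hat G$
determined by $Y\in\hat\frakg$. Put $\Delta^l=-\sum(e_a^l)^2$ and
$\Delta^r=-\sum(e_a^r)^2$. Then
\begin{equation}\label{eig}
(\Delta^l-\lambda_i)(\Delta^l-\lambda_j)m=0
=(\Delta^r-\lambda_i)(\Delta^r-\lambda_j)m ,
\end{equation}
and $\eps^2\lambda_i,\eps^2\lambda_j\to n$ by (\ref{gap}).

Consider $m(g\exp\eps w)$ as a function of $w\in\frakg$. By the
Campbell--Hausdorff formula, $\eps e_a^l$ acts on it as an operator which does
not depend on $g$ and converges in $C^\infty_{\rm loc}$ to
$\del_a-\frac i2\omega(w,e_a)$. Similarly, on $m(\exp(\eps w)g)$ the operator
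$\eps e_a^r$ converges to $\del_a+\frac i2\omega(w,e_a)$. Interior elliptic
estimates for (\ref{eig}) therefore give
\[
|e_a^lm|+|e_a^rm|\le C/\eps\qquad\text{on all of }\hat G.
\]

Choose $g$ with $|m(g)|\ge\frac12$, and define $\nu^l,\nu^r\in\hat\frakg^*$ by
\[
\nu^l(Y)=\operatorname{Re}\frac{(Y^lm)(g)}{iN\,m(g)},\qquad
\nu^r(Y)=\operatorname{Re}\frac{(Y^rm)(g)}{iN\,m(g)}.
\]
Both take the value $1$ on $T$, and both lie within $O(\eps)$ of $\nu_0$.
Moreover $\nu^r=\Ad_g^*\nu^l$. By simple transitivity, the image of $g$ in $G$
lies within $O(\eps)$ of the identity.

It follows that a subsequence of the functions $m(\exp\eps w)$ converges in
$C^\infty_{\rm loc}$ to a bounded function $m_\infty$, with $m_\infty\not\equiv0$
and $m_\infty(0)=0$. By (\ref{eig}), $(\Delta_\pm-n)^2m_\infty=0$, where
\[
\Delta_\pm=-\sum_a\bigl(\del_a\pm\tfrac i2\omega(w,e_a)\bigr)^2 .
\]
These two operators commute, so $(\Delta_++\Delta_--2n)^3m_\infty=0$. But
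$\Delta_++\Delta_-=2(-\sum\del_a^2+\frac14|w|^2)$ is a harmonic oscillator, and
$2n$ is its lowest eigenvalue. Expanding the tempered distribution $m_\infty$
in Hermite functions shows that it is a multiple of $e^{-|w|^2/4}$. As
$m_\infty(0)=0$, it vanishes, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Flex}}

The construction uses oscillations of Nash's type, as in Gromov's work on
inducing connections \cite{Gr}. By giving the oscillations disjoint supports in
$M$, we reduce the problem to a pointwise equation on $Y$.

A function $f$ on $M$, with Hamiltonian field $\xi_f$ given by
$\iota_{\xi_f}\omega=-df$, generates automorphisms of $(L,\nabla)$. They act on
sections of $L^{\otimes N}$ with generator $\hat f=\nabla_{\xi_f}+iNf$. We
normalize the Poisson bracket so that $[\hat f,\hat h]=\widehat{\{f,h\}}$. Let
$\vartheta_y(f)\in\mathfrak{su}(E_y)$ be the trace-free part of
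$\Pi_y\hat f\,\Pi_y$, where $\Pi_y$ projects onto $E_y$.

If $U^{-1}dU=\hat\gamma$, the $L^2$ connection of the family $U_yE_y$ pulls back
to $D+\Pi\hat\gamma\Pi$, where $D$ is the $L^2$ connection of $E$. So we must
solve
\begin{equation}\label{goal}
\vartheta(\gamma)=\text{the trace-free part of }D'-D.
\end{equation}

\begin{lemma}\label{Pairs}
There is an integer $r$ such that, for every $m$, there exist functions
$f_{ij}(y),h_{ij}(y)\in\ker\vartheta_y$, for $i\le r$ and $j\le m$, depending
smoothly on $y$ and having the following properties.
\begin{enumerate}
\item The pair $f_{ij},h_{ij}$ is supported in a small set $O_{ij}$ independent
of $y$. These sets are pairwise disjoint, and $\{f_{ij},h_{ij}\}\neq0$.
\item For each $j$ and $y$, the operators $\vartheta_y\{f_{ij},h_{ij}\}$,
$i\le r$, span $\mathfrak{su}(E_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives Tuynman's formula \cite{Tu},
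$\Pi\hat f\Pi=i\Pi(Nf+\frac12\Delta f)\Pi$, where $\Delta\geq0$ is the
Laplacian of $g_{J(y)}$. For a trace-free Hermitian operator $B\ne0$ on $E_y$
it follows that
\[
\tr(B\vartheta_y(f))=i\int_M w_Bf,\qquad w_B=(N+\tfrac12\Delta)b,\qquad
b(x)=\sum_k\langle u_k(x),(Bu_k)(x)\rangle,
\]
with $u_k$ an orthonormal basis of $E_y$. The function $w_B$ is not constant.
Otherwise $b$ would be constant, hence zero because $\int b=\tr B=0$. Since the
$u_k$ are holomorphic, polarization would then give $B=0$.

The set of pairs $(y,B)$ with $\|B\|=1$ is compact. So there are points $x_i$
and functions $\phi_i$, $i\le r$, such that for every $(y,B)$ at least one of
the numbers $\{\phi_i,w_B\}(x_i)$ is nonzero. This persists when the points are
moved slightly. Let $\chi_i$ be a bump function concentrated near $x_i$, and
put $k_i=\chi_i\{\chi_i,\phi_i\}$, which we may assume to be nonzero. Then
$\int w_Bk_i=\frac12\int\chi_i^2\{\phi_i,w_B\}$. If the bumps are concentrated
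enough, the $\vartheta_y(k_i)$ therefore span $\mathfrak{su}(E_y)$ for every
$y$. By moving the points we obtain $m+rm$ such collections, with all supports
disjoint.

Using the $j$-th collection, put
\[
f=\lambda^{-1/2}\chi_i\cos\lambda\phi_i,\qquad
h=\lambda^{-1/2}\chi_i\sin\lambda\phi_i .
\]
Then $\{f,h\}=k_i$, while $\vartheta_y(f)$ and $\vartheta_y(h)$ are
$O(\lambda^{-1/2})$. Assign to $(i,j)$ one of the remaining $rm$ collections.
Subtract from $f$ and $h$ linear combinations of its members, with coefficients
smooth in $y$ and of size $O(\lambda^{-1/2})$, so as to land in
$\ker\vartheta_y$. This changes the bracket by $O(\lambda^{-1})$. A large fixed
$\lambda$ gives the lemma.
\end{proof}

Embed $Y$ in a Euclidean space with coordinates $y_k$. For large $\Lambda$, let
$q_1,\dots,q_m$ be the functions $\Lambda^{-1/2}\cos\Lambda y_k$ and
$\Lambda^{-1/2}\sin\Lambda y_k$. Then $dq_j=\Lambda^{1/2}\eta_j$, where
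$\sum\eta_j^2=\sum dy_k^2$. We seek $U$ in the form
\[
U=\exp\Bigl(\sum_{i,j}q_j\hat h_{ij}\Bigr)
\exp\Bigl(\sum_{i,j}a_{ij}\hat f_{ij}\Bigr),
\]
with unknown functions $a_{ij}=\Lambda^{-1/2}P_{ij}$ on $Y$. Since the supports
are disjoint,
\begin{equation}\label{gam}
\gamma=\sum da_{ij}\,f_{ij}
+\sum dq_j\bigl(h_{ij}-a_{ij}\{f_{ij},h_{ij}\}+O(a_{ij}^2)\bigr)
+O(|a|+|q|).
\end{equation}
The last term comes from the dependence of $f_{ij}$ and $h_{ij}$ on $y$. Both
error terms are smooth functions of $(y,a,q)$ and involve no derivatives of
$a$.

Now $\vartheta$ kills $f_{ij}$ and $h_{ij}$, so the derivatives of the unknowns
disappear from (\ref{goal}). Its left-hand side becomes
\[
-\sum_{i,j}P_{ij}\,\eta_j\otimes\vartheta_y\{f_{ij},h_{ij}\}
+\Lambda^{-1/2}\mathcal R(y,\Lambda,P).
\]
Here $\mathcal R$ and $\del_P\mathcal R$ are bounded for bounded $P$, uniformly
in $y$ and $\Lambda$. The linear part maps onto
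$T_y^*Y\otimes\mathfrak{su}(E_y)$, and has a smooth, uniformly bounded right
inverse. For large $\Lambda$ the contraction principle gives a bounded solution
$P$, smooth in $y$. As $a$ and $q$ are $O(\Lambda^{-1/2})$, the automorphisms
$U_y$ tend to the identity.

It remains to see that the new family is immersed. Its derivative along a unit
vector $\eta$ is the transform of
$\del_\eta J\pm\mathcal L_{\xi_{\gamma(\eta)}}J$. A Killing field vanishing on
an open set is zero, and $f_{ij},h_{ij}$ are linearly independent. So the
tensors $\mathcal L_{\xi_{f_{ij}}}J$ and $\mathcal L_{\xi_{h_{ij}}}J$ are all
linearly independent. By (\ref{gam}), the derivative has norm at least
$C^{-1}\Lambda^{1/2}-C$, which is positive for large $\Lambda$. \qed

\appendix

\section{Two anharmonic oscillators}

Take a symplectic basis $e_+,e_-,e_1,\dots,e_{2n-2}$ of $V$, with
$\omega(e_+,e_-)=\omega(e_1,e_2)=\dots=1$, and denote the dual basis by upper
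indices. For $\alpha>0$ and $\beta\in\bbR$, let $J_{\alpha,\beta}$ be the
structure with orthonormal basis
\[
\alpha^{-1/2}(e_++\beta e_-),\quad\alpha^{1/2}e_-,\quad e_1,\dots,e_{2n-2}.
\]
These structures form a complex curve in $\calS(V)$. So $\Psi\neq0$ as soon as
$F(\del_\alpha,\del_\beta)\ne0$.

We represent $\calW$ by $p_+=-i\del_v$, $p_-=-v$, $p_1=-i\del_u$, $p_2=-u$, and
so on. Note that $\xi^+=v$. In both realizations below there is a function
$S(v)$, commuting with every $\pi_a$ except $\pi_+$, such that
$\pi_++\beta\pi_-=e^{i\beta S}\pi_+e^{-i\beta S}$. The ground state is then
$e^{i\beta S}\psi_\alpha$, with $\psi_\alpha$ real. Proposition \ref{Second}(1)
gives
\begin{equation}\label{berry}
(\sigma+\eps^2F)(\del_\alpha,\del_\beta)\equiv\del_\alpha\langle S\rangle
\pmod{\eps^3},
\end{equation}
where $\langle S\rangle$ is the expectation of $S$ in the state $\psi_\alpha$.

\begin{lemma}\label{LemKT}
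Let $n\ge2$, and let $c$ be the Lie bracket whose only nonzero value on the
basis is $[e_+,e_2]=-[e_2,e_+]=e_-$. Then $c$ is a highest weight vector of
$V_{(2,1)}$, for a suitable Borel subgroup, and $\Psi(c,0)\ne0$.
\end{lemma}

\begin{proof}
With its index lowered, $c=-(e^+\wedge e^2)\otimes e^+$, and $e^+,e^2$ span an
isotropic plane. This gives the first claim. A realization is
$\pi_2=-u-\frac\eps2v^2$, with $\pi_a=p_a$ for all other $a$. It is the
Kodaira--Thurston oscillator, cf.\ \cite{KU}, and $S=v^2/2$.

Omitting the decoupled variables, $\psi_\alpha$ is the ground state of
\[
\tfrac12\Bigl(-\del_u^2+(u+\tfrac\eps2v^2)^2-\alpha^{-1}\del_v^2+\mu v^2\Bigr)
\]
at $\mu=\alpha$. By the Hellmann--Feynman formula, $\langle S\rangle$ is the
$\mu$-derivative of the ground state energy.

For $\eps=0$ the $v$-oscillator has frequency $\Omega=(\mu/\alpha)^{1/2}$, and
the mean of $v^2$ is $\tau=\frac12(\alpha\mu)^{-1/2}$. The perturbation is
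$\frac\eps2uv^2+\frac{\eps^2}8v^4$. Hence the $\eps^2$ coefficient of the
energy is
\[
\frac38\tau^2-\frac18\Bigl(\tau^2+\frac{2\tau^2}{1+2\Omega}\Bigr)
=\frac{\Omega}{8\alpha\mu(1+2\Omega)} .
\]
Differentiating at $\mu=\alpha$, we obtain
\begin{equation}\label{KT}
\langle S\rangle\equiv\frac1{4\alpha}-\frac{5\,\eps^2}{144\,\alpha^3}
\pmod{\eps^3}.
\end{equation}
By (\ref{berry}), both $\sigma(\del_\alpha,\del_\beta)$ and
$F(\del_\alpha,\del_\beta)$ are nonzero.
\end{proof}

The leading term of (\ref{KT}) involves only the variable $v$, so
$\sigma\neq0$ for $n=1$ as well.

For the second oscillator, let $\lambda$ be the standard contact form on the
Heisenberg group of dimension $2n-1$. Let $T$ be its Reeb field and $E_j$ its
invariant horizontal fields, with $[E_j,E_k]=-\omega_{jk}T$. On the product
with the half-line $\rho>0$, take $\omega=d(\rho\lambda)$ and the frame
\[
e_+=m\,\del_\rho,\qquad e_-=m^{-1}T,\qquad e_j=\rho^{-1/2}E_j,
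\]
where $m(\rho)>0$ and $m(1)=1$. The nonzero brackets are
\begin{equation}\label{brackets}
[e_+,e_-]=-m'e_-,\qquad[e_+,e_j]=-\frac m{2\rho}e_j,\qquad
[e_j,e_k]=-\frac m\rho\,\omega_{jk}\,e_- .
\end{equation}
Let $(c,c')$ be the data of this frame at $\rho=1$.

\begin{lemma}\label{LemCal}
\begin{enumerate}
\item If $n\ge2$ and $m=\rho^{3/2}$, then $c_0\equiv0$, the tensor $e_a(t_b)$
is symmetric, and $\Psi(c,c')\ne0$.
\item If $n=1$, then $\theta=m'(1)e^+$, the tensor $e_a(\theta_b)$ is
$m''(1)(e^+)^2$, and
\[
F(\del_\alpha,\del_\beta)=-\tfrac38\,\alpha^{-3}
\bigl(m''(1)+\tfrac{13}9m'(1)^2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=\rho^{3/2}$, the brackets (\ref{brackets}) have the form (\ref{trace})
with $t=-\frac12\rho^{1/2}e^+$, and $e_a(t_b)=-t_at_b$. The formulas for
$\theta$ and $e_a(\theta_b)$ are immediate. It remains to compute $F$.

Put $\rho=1+\eps v$ and
\[
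\pi_+=-i\bigl(m\,\del_v+\tfrac\eps2m'\bigr),\qquad\pi_-=-v/m,\qquad
\pi_j=\rho^{-1/2}p_j .
\]
Then $[\pi_a,\pi_b]=i\omega_{ab}-i\eps c^k_{ab}(\rho)\pi_k$, with the
coefficients in (\ref{brackets}). So the Taylor series in $\eps$ give a
realization. Here $S=\int_0^vv\,m^{-2}\,dv$.

We claim that, up to normalization and modulo $\eps^3$, the state $\psi_\alpha$
is the product of $\psi=\rho^{(n-1)/2}e^{-\alpha S}$ with the standard Gaussian
in the remaining variables. Put $\tau=\frac{m'}2+\frac{(n-1)m}{2\rho}$. Then
$\pi_+\psi=i(\alpha v/m-\eps\tau)\psi$, and therefore
\[
(\alpha^{-1}\pi_+^2+\alpha\pi_-^2)\psi=
\Bigl(1+(n-1)\frac{\eps v}\rho-\frac{\eps^2}\alpha(\tau^2+m\tau')\Bigr)\psi .
\]
On the Gaussian, $\sum\pi_j^2$ acts as $(n-1)/\rho$. The total is
$n-\eps^2\alpha^{-1}(\tau^2+m\tau')$, which is constant modulo $\eps^3$. This
proves the claim.

Hence $\langle S\rangle=-\frac12\del_\alpha\log I$, where $I$ is the formal
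integral $\int\rho^{n-1}e^{-2\alpha S}dv$. Let $r_1$ and $r_2$ be the first two
derivatives of $m^{-2}$ at $\rho=1$, so that
\[
2S=v^2+\tfrac23\eps r_1v^3+\tfrac14\eps^2r_2v^4+\cdots.
\]
The Gaussian moments of $v^2$, $v^4$ and $v^6$ are $\frac1{2\alpha}$,
$\frac3{4\alpha^2}$ and $\frac{15}{8\alpha^3}$. They give
$\log I\equiv\frac12\log(\pi/\alpha)+\eps^2\kappa/\alpha$, with
\[
\kappa=\frac{(n-1)(n-2)}4-\frac{n-1}2\,r_1-\frac3{16}\,r_2+\frac5{12}\,r_1^2 .
\]
By (\ref{berry}), $F(\del_\alpha,\del_\beta)=-\kappa\alpha^{-3}$.

In case (1) we have $r_1=-3$ and $r_2=12$, so $\kappa=(n+1)(n+2)/4\neq0$. In
case (2) we have $r_1=-2m'(1)$ and $r_2=6m'(1)^2-2m''(1)$, so
$\kappa=\frac38m''(1)+\frac{13}{24}m'(1)^2$.
\end{proof}

\section{Notation Index}

\begin{itemize}
\item $\calJ$: the compatible almost complex structures on $(M,\omega)$.
\item $\calE_{J,N}$, $\Pi$: the quantum space at level $N=\eps^{-2}$, and its
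projector.
\item $D^N$, $\Upsilon^{(N)}$: the $L^2$ connection and its curvature.
\item $\calS(V)$, $\sigma$: Siegel space, and the leading term of the curvature.
\item $\calY_G$: the invariant structures on $\Gamma\backslash G$.
\item $\hat H$, $\hat\Pi$, $\hat\Upsilon$: formal expansions at a point of $M$.
\item $c=c_0+c_t$, $c'$: the structure functions of the frame, and their
derivatives.
\item $F$, $\Psi$: the term of order $1/N$ in the curvature, and its values on
complex lines.
\end{itemize}

\end{document}
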